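\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\def\pa{\partial}
\def\les{\lesssim}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}

\newtheorem{thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}

\title{Cosmic no-hair for the Einstein--nonlinear scalar field equations in Gowdy symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the late time behavior of expanding $\mathbb{T}^3$-Gowdy solutions of the Einstein equations coupled to a scalar field with a positive confining potential. The data may be arbitrarily large. We show that the spacetime is future geodesically complete and that every late time limit seen by an observer is de Sitter space or a stationary domain wall. When the potential has a single critical point, the solution converges uniformly to de Sitter space. This proves the cosmic no-hair conjecture in this symmetry class, in particular for a Klein--Gordon field of any mass with a positive cosmological constant.

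The a priori bounds come from weighted estimates along light rays, with the flux through the ray as the weight. The asymptotics follow by using the area of an observer's horizon as a Lyapunov function.
\end{abstract}

\section{Introduction}

We consider the Einstein--nonlinear scalar field equations
\begin{equation}\label{eq:ES}
\mathrm{Ric}(g)=d\phi\otimes d\phi+V(\phi)g,\qquad \Box_g\phi=V'(\phi)
\end{equation}
in four spacetime dimensions. The potential is smooth and satisfies
\begin{equation}\label{eq:V}
V>0,\qquad \lim_{|\phi|\to\infty}V(\phi)=\infty,\qquad
\limsup_{|\phi|\to\infty}\frac{|V'(\phi)|}{V(\phi)}<\sqrt2 .
\end{equation}
Every positive nonconstant polynomial is allowed. The basic example is $V=\Lambda+\frac12m^2\phi^2$ with $\Lambda,m>0$.

The cosmic no-hair conjecture \cite{GH}, \cite{HM} predicts that an expanding universe with positive vacuum energy looks like de Sitter space to its late time observers. It was proved for homogeneous models by Wald \cite{Wald}, and homogeneous solutions of \eqref{eq:ES} were treated by Rendall \cite{Rendall}. Ringstr\"om \cite{Ringstrom} obtained the asymptotics without symmetry for data close to de Sitter space, with $\phi$ close to a nondegenerate positive minimum of $V$.

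For large inhomogeneous data, Andr\'easson and Ringstr\"om \cite{AR} proved the conjecture for Vlasov matter in $\mathbb T^3$-Gowdy symmetry, after the work \cite{TR} on plane and hyperbolic symmetry. Creminelli, Hershkovits, Senatore and Vasy \cite{CHSV} proved a no-hair theorem for spacetimes with two dimensional symmetry orbits. In these works the matter, apart from the cosmological constant, obeys the strong energy condition, which fails for a massive scalar field. For \eqref{eq:ES}, Radermacher \cite{Rad} showed that $\mathbb T^2$-symmetric solutions exist for all future areal time whenever $V$ is smooth and nonnegative. She proved completeness and the no-hair conjecture in Gowdy symmetry when $V$ is constant. To our knowledge, both questions have remained open for nonconstant potentials. This is the case relevant to inflation, where large inhomogeneities have been studied numerically \cite{EKLS}. The purpose of this paper is to answer them under the assumption \eqref{eq:V}.

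We write a Gowdy metric in areal coordinates as
\begin{equation}\label{eq:g}
g=H^{-2}(-ds^2+\ell^2d\theta^2)+e^{2s}h,\qquad h=e^{P}(dx^1+Qdx^2)^2+e^{-P}(dx^2)^2 .
\end{equation}
Here $(\theta,x^1,x^2)\in\mathbb T^3$, the areal time is $e^{2s}$, and $H>0$, $\ell>0$, $P$, $Q$, $\phi$ are smooth functions of $(s,\theta)$. By the existence theorem of \cite{Rad} just quoted, the solution is defined for all $s\geq0$. Put
\[
L_\pm=\pa_s\pm\ell^{-1}\pa_\theta,\qquad q=H^{-2}V(\phi).
\]
The first theorem gives uniform control of every such solution.

\begin{thm}\label{thm:1}
Assume \eqref{eq:V} and let $(g,\phi)$ be a solution of \eqref{eq:ES} of the form \eqref{eq:g} on $[0,\infty)\times\mathbb T^3$. Then $\phi$, $\log H$, $P$, $Q$ and all their iterated derivatives along $L_\pm$ are bounded, and
\[
|L_\pm P|+|L_\pm Q|\leq Ce^{-s}.
\]
The spacetime is future causally geodesically complete.
\end{thm}

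To describe what an observer sees, lift $\theta$ to $\R$ and call an integral curve $\theta=\theta_0(s)$ of $L_+$ a \emph{ray}. For a given ray define
\begin{equation}\label{eq:xi}
\xi=\int_{\theta_0(s)}^{\theta}\ell\,d\theta',\qquad \beta=-1+\int_0^\xi(q-2)\,d\xi'.
\end{equation}
In the coordinates $(s,\xi)$ we have $\ell\,d\theta=d\xi-\beta ds$. We shall see that the chronological past of the ray in the $(s,\theta)$ plane is a strip
\[
\D=\{0<\xi<\Xi(s)\}
\]
of bounded width. Moreover the causal past of any future inextendible causal curve projects into the closure of one of these strips.

\begin{thm}\label{thm:2}
Let $(g,\phi)$ be as in Theorem \ref{thm:1}.
\begin{itemize}
\item Fix a ray. Every sequence $s_n\to\infty$ has a subsequence along which $(\phi,H)(s_n+s,\xi)$ converges in $C^\infty_{loc}(\R^2)$ and $\Xi(s_n+s)$ converges to a constant $\Xi$. For $0\leq\xi\leq\Xi$ the limit is independent of $s$ and solves
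\begin{equation}\label{eq:wall}
\begin{gathered}
(1-\beta^2)\phi''-2(q-1)\beta\phi'=H^{-2}V'(\phi),\qquad (\log H^2)'=-\beta\phi'^2,\\
q=3+\tfrac12(1-\beta^2)\phi'^2,\qquad \beta'=q-2,\qquad \beta(0)=-1,\quad\beta(\Xi)=1.
\end{gathered}
\end{equation}
\item Suppose that $V$ has only one critical point $\phi_*$, and let $H_*=\sqrt{V(\phi_*)/3}$. Then as $s\to\infty$,
\[
\phi\to\phi_*,\qquad H\to H_*,\qquad \pa_s\log\ell\to1,
\]
and all derivatives of positive order of $\phi,H,P,Q$ along $L_\pm$ tend to zero, uniformly in $\theta$.
\end{itemize}
In the second case the cosmic no-hair conjecture holds. Namely, for each future inextendible causal curve there are coordinates $(s,z)$, $z\in\R^3$, on the universal cover such that $z$ is bounded on the causal past of the curve and
\[
g\longrightarrow H_*^{-2}\left(-ds^2+|dz-z\,ds|^2\right)\quad\text{as } s\to\infty,
\]
with all derivatives, uniformly for bounded $z$. The limit is the de Sitter metric.
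\end{thm}

\begin{remark}
A solution of \eqref{eq:wall} with constant $\phi$ is de Sitter space at a critical point of $V$. The other solutions are warped products of an interval with three dimensional de Sitter space, that is, the domain walls of Coleman and De Luccia \cite{CdL}. We show that $V'(\max\phi)\leq0\leq V'(\min\phi)$ for all of them, so a wall requires a potential barrier.
\end{remark}

\begin{remark}
Walls cannot be omitted from the first statement. In areal coordinates the only constraint on the data is a formula for $\pa_\theta\log H$, see \eqref{eq:H} below. The data of any smooth solution of \eqref{eq:wall} can therefore be extended from $[0,\Xi]$ to a circle, and the strip $\D$ is the domain of dependence of this interval.
\end{remark}

\begin{remark}
The proof gives no rate of convergence for $\phi$. In the first statement we do not claim that different subsequences have the same limit. General $\mathbb T^2$-symmetric metrics with nonzero twist are not covered.
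\end{remark}

For a constant potential the equations give $\liminf q\geq3$. Since $q$ acts as a friction coefficient, the derivatives of the fields then decay by integration along characteristics. For a steep potential the field oscillates, $q$ can come close to zero, and $V'$ is a large source term. Energy estimates on the whole circle are of little help, because they are dominated by the regions which expand fastest.

We use two observations instead. The first is that the total friction $\int q\,ds$ along a light ray contains the flux of the fields through that ray. This flux controls exactly the term which couples the two families of characteristics. We obtain in this way bounds for the first derivatives before knowing that $\phi$ is bounded.

The second is that the metric obtained from \eqref{eq:g} by replacing $h$ with a fixed flat metric satisfies the null energy condition, the gravitational waves being counted as matter. The comparison inequality for its light cones gives an upper bound for $H$, and hence for $\phi$. When the vertex of the cone tends to infinity, it gives a nondecreasing horizon area. This area is continuous under limits of solutions and is constant only for solutions of \eqref{eq:wall}, so Theorem \ref{thm:2} follows as in LaSalle's invariance principle.

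The monotonicity of horizon area is Hawking's area theorem, see \cite{GH} for cosmological horizons and \cite{CDGH} for nonsmooth ones. Its relevance to the no-hair conjecture was pointed out in \cite{BGH}, \cite{MKNI}. Comparison inequalities for light cones appear in \cite{Grant}. We prove the versions that we need, including the completeness of the generators, which is a hypothesis of the area theorem.

\section{Preliminaries and basic identities}

Let $r=e^s$ and $\gamma=H^{-2}(-ds^2+\ell^2d\theta^2)$. We regard $\Phi=(\phi,P,Q)$ as a map into $\R\times\mathbb H^2$ with the metric $d\phi^2+\frac12(dP^2+e^{2P}dQ^2)$, and we write $D$ for the induced connection. Set
\[
X_\pm=d\Phi(L_\pm),\qquad T=\tfrac12(L_++L_-).
\]
If $K_\gamma$ is the Gauss curvature of $\gamma$, the equations \eqref{eq:ES} read
\begin{equation}\label{eq:red}
\begin{gathered}
K_\gamma\gamma-2r^{-1}\nabla^2r=\langle d\Phi,d\Phi\rangle+V\gamma,\qquad \Box_\gamma r^2=-2r^2V,\\
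D^a(r^2\pa_a\Phi)=r^2V'\pa_\phi .
\end{gathered}
\end{equation}
By the formula for the curvature of a warped product, the first two equations say that the auxiliary metric
\[
\bar g=\gamma+r^2\left((dx^1)^2+(dx^2)^2\right)
\]
satisfies
\begin{equation}\label{eq:Ric}
\mathrm{Ric}(\bar g)=\langle d\Phi,d\Phi\rangle+V\bar g .
\end{equation}

With $a=\pa_s\log\ell$ we have $\gamma(L_+,L_-)=-2H^{-2}$ and
\[
\nabla_{L_\mp}L_\pm=-aL_\pm,\qquad \nabla_{L_\pm}L_\pm=(a-L_\pm\log H^2)L_\pm .
\]
Inserting this into \eqref{eq:red}, we obtain
\begin{align}
\label{eq:l}
\pa_s\log\ell&=q-2,\qquad [L_+,L_-]=(q-2)(L_+-L_-),\\
\label{eq:H}
L_\pm\log H^2&=q-3-\tfrac12|X_\pm|^2,\\
\label{eq:X}
D_{L_\mp}X_\pm&=(1-q)X_\pm-X_\mp-q\frac{V'}{V}\pa_\phi .
\end{align}
In the coordinates $(s,\xi)$ of \eqref{eq:xi} the frame is
\begin{equation}\label{eq:frame}
L_\pm=\pa_s|_\xi+(\beta\pm1)\pa_\xi .
\end{equation}

Next consider a future directed causal geodesic of $g$ or $\bar g$. A dot denotes differentiation in an affine parameter. Write its velocity as
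\[
\dot s\left(\tfrac{1+\nu}2L_++\tfrac{1-\nu}2L_-\right)+Y,\qquad|\nu|\leq1,
\]
where $Y$ is tangent to the symmetry orbits, and let $G$ be the metric of the orbits. Since $\ddot s$ is the Hessian of $s$ evaluated on the velocity,
\begin{equation}\label{eq:geo}
\ddot s=\dot s^2\Big[\frac{1-\nu^2}2(q-2)-\sum_\pm\frac{(1\pm\nu)^2}4\Big(1+\frac12|X_\pm|^2\Big)\Big]-\frac{H^2}2(TG)(Y,Y).
\end{equation}
Causality means that $H^2G(Y,Y)\leq(1-\nu^2)\dot s^2$.

We now describe the light cones of $\bar g$. Let $d$ be the Lorentzian distance of the globally hyperbolic metric $\tilde\gamma=r^{-2}\gamma$ on the $(s,\theta)$ plane. Fix a point $p$ with $s(p)=S$ and put $\tau=d(\cdot,p)$. We use the following standard facts \cite{BEE}, \cite{McCann}. The function $d$ is continuous. In $I^-(p)$ the function $\tau$ is locally Lipschitz, and it is smooth outside the cut locus, which is a relatively closed null set. Outside the cut locus there are polar coordinates in which
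\[
\tilde\gamma=-d\tau^2+j^2d\eta^2,\qquad j>0 .
\]
Here $\eta$ is the rapidity at $p$, relative to $T$, of the maximizing geodesic. The function $j$ solves the Jacobi equation along this geodesic, and $j/\tau\to1$ at $p$. The eikonal equation gives
\begin{equation}\label{eq:eik}
-T\tau\geq(rH)^{-1}.
\end{equation}

The hypersurface $\{|x|=\tau\}$ is a past light cone of $\bar g$, and its generators project to the curves $\eta=\mathrm{const}$. We call these curves, up to their cut points, \emph{generators} as well. An affine parameter $\lambda\leq0$ is given by $d\lambda=-r^2d\tau$ and $\lambda(p)=0$. With $E=\dot r$ we have
\begin{equation}\label{eq:E}
E=\frac{H}{\sqrt{1-\nu^2}},\qquad d\lambda=\frac{r\,ds}E,\qquad -d\tau=\frac{ds}{rE},\qquad E(p)=H(p)\cosh\eta .
\end{equation}
Let $N(s)$ be the set of those $\eta$ whose generator extends back to time $s$. It increases with $s$. For $s+1\leq S$ define
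\[
\rho=r\sqrt{\tau j},\qquad \A_p(s)=\int_s^{s+1}\!\!\int_{N(s')}\rho^2\,d\eta\,ds' .
\]
Thus $2\pi\A_p(s)$ is the area of the sections of the cone, averaged over a unit time interval.

\begin{Lem}\label{lem:cone}
Along each generator,
\begin{equation}\label{eq:Ray}
\ddot\rho=-\Big(\frac14\Big|\frac{d}{d\lambda}\log\frac j\tau\Big|^2+\frac12|\dot\Phi|^2\Big)\rho .
\end{equation}
The ratio $\rho/|\lambda|$ is nondecreasing in $s$ and is at most $e^{-S}$. Moreover, with $w=\frac12r^2\tau^2$,
\begin{equation}\label{eq:area}
\begin{split}
\A_p(s)&=\int_s^{s+1}\!\!\int r^2\tau|T\tau|\,d\xi\,ds'\\
&=\int_s^{s+1}\!\!\int qw\,d\xi\,ds'+\int w(s,\xi)\,d\xi-\int w(s+1,\xi)\,d\xi .
\end{split}
\end{equation}
\end{Lem}

\begin{proof}
The metric induced on the cone is $(rj)^2d\eta^2+(r\tau)^2d\varphi^2$, where $\varphi$ is the polar angle of $x$. Hence \eqref{eq:Ray} is the Raychaudhuri equation, with the Ricci term given by \eqref{eq:Ric}. So $\rho$ is concave in $\lambda$ and vanishes at $\lambda=0$, which gives the monotonicity. Near $p$ we have $\rho\sim e^S\tau$ and $|\lambda|\sim e^{2S}\tau$, which gives the upper bound.

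The flux of $\nabla\tau$ through a level set of $s$ is $j\,|d\eta|=|T\tau|\,|d\xi|$. This proves the first equality in \eqref{eq:area}. On each line $\theta=\mathrm{const}$ the function $\tau$ is continuous, nonincreasing, and locally Lipschitz where it is positive. It is therefore absolutely continuous. By \eqref{eq:l},
\[
\ell\,r^2\tau|T\tau|=\ell(2w-Tw)=\ell qw-T(\ell w).
\]
Integration in $(s,\theta)$ gives the second equality.
\end{proof}

The last expression in \eqref{eq:area} contains no derivative of $\tau$. This will allow us to take limits without any regularity theory for horizons.

\section{Proof of Theorem \ref{thm:1}}

From now on, the constants $c,C$ and those implicit in $\les$ depend only on $V$, the initial data and the number of derivatives involved. By a null curve we mean an integral curve of $L_+$ or $L_-$, parametrized by $s$.

We begin with the estimate along light rays.

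\begin{Prop}\label{prop:X}
We have $|X_\pm|\leq C$, $c\leq q\leq C$ and $H\geq c$. There is $\delta>0$ such that on every null curve
\begin{equation}\label{eq:fr}
\exp\Big(-\int_{s'}^s(q-2)\Big)\les e^{-\delta(s-s')},\qquad s'\leq s .
\end{equation}
\end{Prop}

\begin{proof}
By \eqref{eq:V}, the function $V'/V$ is bounded, and for some $\kappa<\sqrt2$
\[
|\log V(\phi_1)-\log V(\phi_2)|\leq\kappa|\phi_1-\phi_2|+C .
\]
We work on an integral curve of $L_-$, the other family being treated in the same way. Define
\[
\Gamma(s',s)=\int_{s'}^s\Big(3+\frac12|X_-|^2\Big)+\log V(\phi)\Big|_{s'}^s .
\]
Since $\kappa^2<2$, there is $\delta\in(0,\frac12)$ such that $\kappa y\leq(\frac12-\delta)y^2+1-\delta$ for all real $y$. Hence
\begin{equation}\label{eq:Gamma}
\Gamma(s',s)\geq(2+\delta)(s-s')+\delta\int_{s'}^s|X_-|^2-C .
\end{equation}
Integrating \eqref{eq:H} once, and then once more in $s$, we find
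\begin{equation}\label{eq:two}
q(s)\exp\int_{s'}^sq=q(s')e^{\Gamma(s',s)},\qquad
\exp\int_{s'}^sq=1+q(s')\int_{s'}^se^{\Gamma(s',\sigma)}d\sigma .
\end{equation}
The quotient of these identities at $s'=0$ gives
\[
\frac1{q(s)}=\frac{e^{-\Gamma(0,s)}}{q(0)}+\int_0^se^{-\Gamma(\sigma,s)}d\sigma\les1 .
\]
So $q\geq c$, and \eqref{eq:fr} follows from \eqref{eq:Gamma} and the second identity in \eqref{eq:two}.

Fix $S$ and let $M=1+\max_{s\leq S}(|X_+|+|X_-|)$. Since $L_-\log q\leq CM^2-q$, we have $q\les M^2$ for $s\leq S$. For such $s$ consider the weight
\[
k(s')=\exp\int_{s'}^s(1-q),\qquad 0\leq s'\leq s .
\]
From \eqref{eq:fr} and from the first identity in \eqref{eq:two} we get, respectively,
\[
k(s')\les e^{-(s-s')},\qquad k(s')\les M^2\exp\Big(-\int_{s'}^s(1+\delta|X_-|^2)\Big).
\]
Their geometric mean with exponents $\frac34$ and $\frac14$ shows that
\[
\int_0^sk|X_-|\,ds'\les M^{\frac12}\int_0^s(1+|X_-|^2)\exp\Big(-\frac\delta4\int_{s'}^s(1+|X_-|^2)\Big)ds'\les M^{\frac12}.
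\]
Also $k'=(q-1)k$, so $\int_0^sqk\leq1+\int_0^sk\les1$. Now \eqref{eq:X} yields
\[
|X_+(s)|\leq k(0)|X_+(0)|+\int_0^sk\,(|X_-|+Cq)\,ds'\les M^{\frac12}.
\]
Together with the same bound for $X_-$, this gives $M\les M^{1/2}$. Thus $M\les1$ independently of $S$. It follows that $q\les1$ and $H^2=V/q\geq c$.
\end{proof}

As $\sum_\pm\frac14(1\pm\nu)^2=1-\frac12(1-\nu^2)$, the proposition and \eqref{eq:geo} imply
\begin{equation}\label{eq:geo2}
-C\dot s^2\leq\ddot s\leq\left(-1+C(1-\nu^2)\right)\dot s^2
\end{equation}
for all causal geodesics of $g$ and $\bar g$. For the generators of a cone we deduce from \eqref{eq:E} that
\begin{equation}\label{eq:E2}
E\geq c,\qquad\Big|\frac d{ds}\log E\Big|\leq C,\qquad \frac d{ds}E^2\leq CH^2 .
\end{equation}
The first two bounds show that for some $\epsilon>0$ and any two times on the same generator,
\begin{equation}\label{eq:E3}
E(s')^{-1}\les E(s)^{-\epsilon}e^{\frac12|s-s'|}.
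\end{equation}

So far nothing prevents $\phi$ from climbing the potential. We exclude this by showing that a point where $H$ is large would have a past light cone of small area.

\begin{Prop}\label{prop:H}
The functions $H$ and $\phi$ are bounded.
\end{Prop}

\begin{proof}
Let $p$ be a point with $S=s(p)\geq2$. By Lemma \ref{lem:cone}, \eqref{eq:E} and \eqref{eq:E3},
\[
\rho\leq e^{-S}|\lambda|=\int_s^Se^{s'-S}\frac{ds'}{E}\les\left(H(p)\cosh\eta\right)^{-\epsilon}.
\]
Hence $\A_p(0)\les H(p)^{-2\epsilon}$. On the other hand, choose $p'\in J^-(p)$ with $s(p')=2$. Then $\tau\geq d(\cdot,p')$, and \eqref{eq:eik}, \eqref{eq:area} give
\[
\A_p(0)\geq\int_0^1\!\!\int rH^{-1}d(\cdot,p')\,\ell\,d\theta\,ds .
\]
The right side is a positive, continuous and periodic function of $p'\in\{s=2\}$. It is therefore bounded below, and $H(p)\les1$. Finally $V(\phi)=qH^2$ is bounded, and so is $\phi$ by \eqref{eq:V}.
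\end{proof}

We can now finish the proof of Theorem \ref{thm:1}. Let $Z_\pm$ be the $\mathbb H^2$ component of $H^2X_\pm$. By \eqref{eq:H} and \eqref{eq:X},
\[
D_{L_\mp}Z_\pm=-\Big(2+\frac12|X_\mp|^2\Big)Z_\pm-Z_\mp .
\]
Thus $f(s)=e^{2s}\max_{\theta,\pm}|Z_\pm|$ satisfies $f(s)\leq f(0)+\int_0^sf$, and Gronwall's inequality gives $|Z_\pm|\les e^{-s}$. Since $H\geq c$, the map $(P,Q)$ converges uniformly as $s\to\infty$ and stays in a compact set. In particular $|L_\pm P|+|L_\pm Q|\les e^{-s}$.

For the higher derivatives we use induction. Let $n\geq1$ and suppose that the covariant derivatives of $X_\pm$ along the frame are bounded up to order $n-1$. By \eqref{eq:H}, the derivatives of $\phi$, $\log H$ and $q$ are bounded up to order $n$. Any derivative of $X_+$ of order $n$ which contains a factor $D_{L_-}$ is then bounded. Indeed we may move this factor to the right and use \eqref{eq:X}. The commutators, which come from \eqref{eq:l} and from the parallel curvature tensor of the target, have lower order. The same holds with the signs exchanged. For the remaining derivative $W=D_{L_+}^nX_+$, differentiation of \eqref{eq:X} gives
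\[
D_{L_-}W=\left(1-q-n(q-2)\right)W+O(1).
\]
So $W$ is bounded by \eqref{eq:fr}, and so is $D_{L_-}^nX_-$. This closes the induction.

Finally, take a future inextendible causal geodesic of $g$, with velocity of squared norm $-\mu^2$ and conserved momenta $J=G(Y,\cdot)$. The quantity
\[
(1-\nu^2)\dot s^2=H^2\left(\mu^2+e^{-2s}h^{-1}(J,J)\right)
\]
is bounded along it. By \eqref{eq:geo2} we have $\ddot s\leq C'-\dot s^2$, where $C'$ depends on the geodesic, so $\dot s$ is bounded. Since $s\to\infty$ along the geodesic, its affine length is infinite. Theorem \ref{thm:1} is proved.

\section{Proof of Theorem \ref{thm:2}}

We fix a ray and use the coordinates $(s,\xi)$. By Theorem \ref{thm:1}, \eqref{eq:xi} and \eqref{eq:frame}, all coordinate derivatives of $\Phi$, $\log H$ and $\beta$ are bounded for bounded $\xi$, uniformly in $s$ and in the ray. Hence for any sequence of rays and any $s_n\to\infty$, the translates $(\Phi,H)(s_n+s,\xi)$ have a subsequence converging in $C^\infty_{loc}(\R^2)$. We call the limits \emph{limit solutions}.

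Limit solutions satisfy \eqref{eq:red} with $\gamma=H^{-2}(-ds^2+(d\xi-\beta ds)^2)$. They obey the bounds of Theorem \ref{thm:1} and Proposition \ref{prop:X} for all $s\in\R$, with $P,Q$ constant. They form a compact set which is invariant under translation in $s$. The constructions of the next subsection apply to them as well as to the original solution.

\subsection{The area of the horizon}

Let $p_S=(S,0)$, and let $\xi=\xi_S(s)$ be the integral curve of $L_-$ through $p_S$. Then
\[
I^-(p_S)=\{s<S,\ 0<\xi<\xi_S(s)\}.
\]
Since $\xi_S'=\beta-1$ and $\pa_\xi\beta=q-2$, we have
\[
\pa_S\xi_S(s)=2\exp\Big(-\int_s^S(q-2)\Big),
\]
the integral being taken along the curve. By \eqref{eq:fr}, $\xi_S$ increases to an integral curve $\Xi$ of $L_-$, and
\begin{equation}\label{eq:width}
0<\Xi(s)-\xi_S(s)\les e^{-\delta(S-s)},\qquad s\leq S .
\end{equation}
In particular $\Xi\les1$, and $\D=\{0<\xi<\Xi(s)\}$ is the past of the ray. Every null curve through a point of $\D$ leaves $\D$ in finite time. For $L_-$ this holds by construction. For $L_+$ it holds because, by \eqref{eq:fr} again, the $\xi$-distance between two of its integral curves grows exponentially.

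Let us check the assertion made before Theorem \ref{thm:2}. Let $\zeta(s)$ be a future inextendible causal curve in the $(s,\theta)$ plane of the original solution, and let $\vartheta(S)$ be the initial point of the ray through $\zeta(S)$. Then $\vartheta$ is monotone, and $\zeta|_{[0,S]}$ lies in the closed strip of that ray. As this strip has bounded width and contains $\zeta(0)$, the function $\vartheta$ is bounded, so it converges. By \eqref{eq:width} the strips depend continuously on the ray. Hence $\zeta$, together with its causal past, lies in the closed strip of the limiting ray.

Write $\tau_S=d(\cdot,p_S)$ and $\A_S=\A_{p_S}$. A causal curve starting at time $s$ has $\tilde\gamma$-length at most $\int_s^\infty(rH)^{-1}\les e^{-s}$. Thus $\tau_S$ increases to a function $\tau_\infty$ which vanishes outside $\D$ and satisfies $r\tau_\infty\les1$. By \eqref{eq:area}, the limit
\[
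\A(s)=\lim_{S\to\infty}\A_S(s)
\]
exists and is bounded. It is given by the last expression in \eqref{eq:area} with $w=\frac12r^2\tau_\infty^2$. Multiplying $r$ by a constant does not change $w$, so this construction commutes with translation in $s$.

\begin{Prop}\label{prop:mono}
The function $\A$ is nondecreasing. If a sequence of translates, or of limit solutions, converges in $C^\infty_{loc}$ to a limit solution, then the corresponding functions $\Xi$ and $\A$ converge pointwise to those of the limit.
\end{Prop}

\begin{proof}
Let $s_1\leq s\leq s'\leq s_2\leq S-1$. Consider a generator of the cone of $p_S$ which extends back to time $s$, and let $E_0\geq c$ be the minimum of $E$ on $[s,s']$. Since $H$ is bounded, \eqref{eq:E2} gives $E\les E_0\sqrt{S-s_1}$ on $[S-1,S]$. By \eqref{eq:E},
\[
|\lambda(s)|-|\lambda(s')|\leq\frac{e^{s_2}}{E_0},\qquad
|\lambda(s')|\geq\frac{c\,e^S}{E_0\sqrt{S-s_1}} .
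\]
The monotonicity of $\rho/|\lambda|$ now shows that, uniformly over the generators,
\begin{equation}\label{eq:almost}
\rho(s')^2\geq(1-\varepsilon_S)\rho(s)^2,\qquad \varepsilon_S=Ce^{s_2-S}\sqrt{S-s_1}.
\end{equation}
We integrate this inequality, use $N(s)\subset N(s')$ and let $S\to\infty$. It follows that $\A$ is nondecreasing.

The convergence of $\Xi$ follows from \eqref{eq:width}. The distances $d$ converge locally uniformly on pairs of points. Indeed, a compact timelike curve remains timelike for nearby metrics and endpoints, which gives lower semicontinuity. Upper semicontinuity follows from the Arzel\`a--Ascoli theorem and the concavity of the length integrand in $d\xi/ds$. Next, for $s(y)<S$ we have
\[
0\leq\tau_\infty(y)-\max\{d(y,y'):\ y'\in\overline\D,\ s(y')=S\}\les e^{-S}.
\]
The lower bound comes from the reverse triangle inequality and the continuity of $d$. For the upper bound, cut at time $S$ a causal curve from $y$ to a later point of the ray. Therefore $\tau_\infty$ converges pointwise, and $\A$ converges by \eqref{eq:area} and dominated convergence.
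\end{proof}

\subsection{Solutions with constant area}

\begin{Prop}\label{prop:rigid}
If $\A$ is constant for a limit solution, then $\Xi$ is constant, and on $\overline\D$ the functions $\phi,H$ depend only on $\xi$ and solve \eqref{eq:wall}.
\end{Prop}

\begin{proof}
Fix $y\in\D$ and $s_1$ with $s_1<s(y)<s_1+1$. We first find generators starting near $y$ along which $\rho$ is almost constant. Let $n\geq1$. On the generators of the cone of $p_S$, at times $s\in[s_1,s_1+1]$, put
\[
R=\frac{\rho(s+n,\eta)^2}{\rho(s,\eta)^2},\qquad d\mu_S=\rho^2d\eta\,ds=r^2\tau_S|T\tau_S|\,d\xi\,ds .
\]
As $S\to\infty$ we have $R\geq1-o(1)$ by \eqref{eq:almost}, while
\[
\int(R-1)\,d\mu_S\leq\A_S(s_1+n)-\A_S(s_1)\to0 .
\]
Hence $\int|R-1|\,d\mu_S\to0$. By \eqref{eq:eik}, the density of $\mu_S$ is bounded below near $y$, uniformly for large $S$. We can thus choose $S_n\to\infty$ and points $y_n\to y$ outside the cut loci such that $R(y_n)\leq1+1/n$ and such that \eqref{eq:almost} holds on $[s_1,s_1+n+1]$ with $\varepsilon_{S_n}\leq1/n$. Along the generator from $y_n$ to $p_{S_n}$ we then have
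\begin{equation}\label{eq:const}
\sup_{s(y_n)\leq s\leq s(y_n)+n}\Big|\frac{\rho(s)}{\rho(y_n)}-1\Big|\to0 .
\end{equation}

These generators do not become null in the limit. Indeed $\tau_{S_n}(y_n)$ is bounded below, while \eqref{eq:E} and \eqref{eq:E3} give $r\tau_{S_n}\les E^{-\epsilon}$ at $y_n$. So $E(y_n)$ is bounded. By \eqref{eq:E2}, a subsequence of the generators converges smoothly on bounded time intervals to a timelike $\tilde\gamma$-geodesic $\zeta$. It starts at $y$ and stays in $\overline\D$ for all later $s$. The functions $\tau_{S_n}$ along the generators converge to the remaining length $\tau_\zeta$ of $\zeta$.

Divide \eqref{eq:Ray} by $\rho(y_n)$ and integrate against a nonnegative test function of $\lambda-\lambda(y_n)\in(0,\infty)$. By \eqref{eq:const} the left side tends to zero. Hence $\Phi$ is constant on $\zeta$, and
\[
\frac d{d\lambda}\log\frac j{\tau_{S_n}}\to0\quad\text{in }L^2_{loc}.
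\]
After multiplication by suitable constants, the Jacobi fields $j$ therefore converge locally uniformly to $\tau_\zeta$. This has two consequences. Since $\rho^2=r^2\tau j$, it follows from \eqref{eq:const} that $r\tau_\zeta$ is constant on $\zeta$. Since the linear function $\tau_\zeta$ solves the Jacobi equation, the curvature of $\tilde\gamma$ vanishes along $\zeta$, and by continuity at $y$.

As $y$ was arbitrary, $\tilde\gamma$ is flat on the simply connected set $\overline\D$. So there are functions $u,v$, nondecreasing towards the future, such that
\[
\tilde\gamma=-du\,dv,\qquad L_+u=L_-v=0,\qquad u|_{\xi=0}=0,\qquad v|_{\xi=\Xi}=0 .
\]
They are monotone in $\xi$ on each level set of $s$. Because every null curve leaves $\D$, they are negative in $\D$ and tend to zero uniformly on $\overline\D$ as $s\to\infty$. The geodesic $\zeta$ is thus a straight segment in the $(u,v)$ plane ending at the origin. It is tangent to
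\[
K=-u\pa_u-v\pa_v,
\]
and $\tau_\zeta=\sqrt{uv}$. We conclude that $K\Phi=0$ and $K(r\sqrt{uv})=0$ throughout $\overline\D$. The second identity means that $Ks=1$.

It follows that $K$ is a Killing field of $\gamma=-e^{2s}du\,dv$ which preserves $ds$. So it preserves $H^2=-\gamma^{-1}(ds,ds)$ and commutes with $L_\pm$, hence with $\pa_\xi=\frac12(L_+-L_-)$. Thus $\pa_\xi(K\xi)=0$. As $K$ is tangent to both sides of the strip, we get $K=\pa_s|_\xi$, and $\Xi$ is constant with $\beta(\Xi)=1$.

By \eqref{eq:frame} we now have $X_\pm=(\beta\pm1)\phi'\pa_\phi$. The difference and the sum of the two equations \eqref{eq:H} give the formulas for $(\log H^2)'$ and $q$ in \eqref{eq:wall}, and \eqref{eq:X} gives the equation for $\phi$.
\end{proof}

\subsection{Convergence to de Sitter space}

Fix a ray of the original solution. Its area $\A(s)$ is bounded and nondecreasing, so it has a limit as $s\to\infty$. By Proposition \ref{prop:mono}, every limit of translates along this ray has constant area. Proposition \ref{prop:rigid} then gives the first statement of Theorem \ref{thm:2}.

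Consider any solution of \eqref{eq:wall}. Since $\beta'\geq1$ wherever $|\beta|\leq1$, the boundary conditions force $|\beta|\leq1$, and hence $q\geq3$. At an interior maximum of $\phi$, the left side of the equation for $\phi$ is nonpositive. This is also true for a maximum at an endpoint, where $1-\beta^2=0$ and $\beta\phi'\geq0$. The same argument applies to a minimum, and we obtain
\[
V'(\max\phi)\leq0\leq V'(\min\phi).
\]
Suppose from now on that $\phi_*$ is the only critical point of $V$. By \eqref{eq:V}, $V'$ has the sign of $\phi-\phi_*$. So $\max\phi\leq\phi_*\leq\min\phi$, and the only solution of \eqref{eq:wall} is
\begin{equation}\label{eq:dS}
\phi=\phi_*,\qquad H=H_*,\qquad q=3,\qquad\beta=\xi-1,\qquad\Xi=2 .
\end{equation}
The area depends only on the solution in $\overline\D$. For \eqref{eq:dS} we have $w=(1-\beta^2)/(2H_*^2)$ and $\A=2H_*^{-2}$.

To prove uniform convergence, take an arbitrary limit solution. Its area is bounded and monotone, so it has limits as $s\to\pm\infty$. Translate this solution towards either end and pass to a subsequence. By Propositions \ref{prop:mono} and \ref{prop:rigid}, the result agrees with \eqref{eq:dS} on its strip. Both limits of the area are therefore $2H_*^{-2}$, and the area is constant. By Proposition \ref{prop:rigid} again, every limit solution agrees with \eqref{eq:dS} on $\overline\D$, and in particular to infinite order at $(0,0)$.

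Now let $(s_n,\theta_n)$ be any points with $s_n\to\infty$, and use the rays through them. By what we have just shown, $(\phi,H)\to(\phi_*,H_*)$ at these points, and all derivatives of positive order of $\phi,H,P,Q$ along $L_\pm$ tend to zero there. Together with \eqref{eq:l}, this is the second statement of Theorem \ref{thm:2}.

It remains to construct the coordinates $z$. Along a causal curve we have $|d\theta/ds|\leq\ell^{-1}\les e^{-s/2}$ and $|dx/ds|\les e^{-s}$. So a future inextendible causal curve in the universal cover has a spatial limit $(\theta_*,x_*)$. Let $h_*=\lim_{s\to\infty}h(s,\theta_*)$, viewed as a matrix, and set
\[
z^1=\int_{\theta_*}^\theta\ell\,d\theta',\qquad(z^2,z^3)=H_*e^sh_*^{1/2}(x-x_*).
\]
Then
\[
\ell\,d\theta=dz^1-\Big(\int_0^{z^1}(q-2)\Big)ds,\qquad
H_*e^sh_*^{1/2}dx=(dz^2-z^2ds,\ dz^3-z^3ds).
\]
For bounded $z$ we have $(H,q,h)\to(H_*,3,h_*)$ with all derivatives. This gives the stated convergence of $g$.

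Every point in the causal past of the curve is the starting point of a causal curve with the same spatial limit. This bounds $z^2$ and $z^3$. To bound $z^1$, take $s_0$ so large that $q\geq\frac{11}4$ for $s\geq s_0$. After time $s_0$, the distance $\sigma=|\int_{\theta'}^\theta\ell|$ from a causal curve to any fixed line $\theta=\theta'$ satisfies $d\sigma/ds\geq\frac34\sigma-1$. Suppose that $|z^1|\geq3$ at some such time, and choose $\theta'$ between the curve and $\theta_*$ with $\sigma=2$. The curve can never reach $\theta'$, so it cannot converge to $\theta_*$. Hence $|z^1|<3$ on the causal past for $s\geq s_0$. For $s\leq s_0$ it is bounded by finite speed of propagation. This completes the proof of Theorem \ref{thm:2}.

\begin{thebibliography}{99}

\bibitem{AR} H. Andr\'easson and H. Ringstr\"om, Proof of the cosmic no-hair conjecture in the $\mathbb T^3$-Gowdy symmetric Einstein--Vlasov setting, \emph{J. Eur. Math. Soc.} 18 (2016).

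\bibitem{BEE} J. K. Beem, P. E. Ehrlich and K. L. Easley, \emph{Global Lorentzian Geometry}, second edition, Marcel Dekker, 1996.

\bibitem{BGH} W. Boucher, G. W. Gibbons and G. T. Horowitz, Uniqueness theorem for anti-de Sitter spacetime, \emph{Phys. Rev. D} 30 (1984).

\bibitem{CDGH} P. T. Chru\'sciel, E. Delay, G. J. Galloway and R. Howard, Regularity of horizons and the area theorem, \emph{Ann. Henri Poincar\'e} 2 (2001).

\bibitem{CdL} S. Coleman and F. De Luccia, Gravitational effects on and of vacuum decay, \emph{Phys. Rev. D} 21 (1980).

\bibitem{CHSV} P. Creminelli, O. Hershkovits, L. Senatore and A. Vasy, A de Sitter no-hair theorem for 3+1d cosmologies with isometry group forming 2-dimensional orbits, \emph{Adv. Math.} 434 (2023).

\bibitem{EKLS} W. E. East, M. Kleban, A. Linde and L. Senatore, Beginning inflation in an inhomogeneous universe, \emph{J. Cosmol. Astropart. Phys.} (2016).

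\bibitem{GH} G. W. Gibbons and S. W. Hawking, Cosmological event horizons, thermodynamics, and particle creation, \emph{Phys. Rev. D} 15 (1977).

\bibitem{Grant} J. D. E. Grant, Areas and volumes for null cones, \emph{Ann. Henri Poincar\'e} 12 (2011).

\bibitem{HM} S. W. Hawking and I. G. Moss, Supercooled phase transitions in the very early universe, \emph{Phys. Lett. B} 110 (1982).

\bibitem{MKNI} K. Maeda, T. Koike, M. Narita and A. Ishibashi, Upper bound for entropy in asymptotically de Sitter space-time, \emph{Phys. Rev. D} 57 (1998).

\bibitem{McCann} R. J. McCann, Displacement convexity of Boltzmann's entropy characterizes the strong energy condition from general relativity, \emph{Camb. J. Math.} 8 (2020).

\bibitem{Rad} K. Radermacher, On the cosmic no-hair conjecture in $\mathbb T^2$-symmetric non-linear scalar field spacetimes, \emph{Ann. Henri Poincar\'e} 20 (2019).

\bibitem{Rendall} A. D. Rendall, Accelerated cosmological expansion due to a scalar field whose potential has a positive lower bound, \emph{Class. Quantum Grav.} 21 (2004).

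\bibitem{Ringstrom} H. Ringstr\"om, Future stability of the Einstein-non-linear scalar field system, \emph{Invent. Math.} 173 (2008).

\bibitem{TR} S. B. Tchapnda and A. D. Rendall, Global existence and asymptotic behaviour in the future for the Einstein--Vlasov system with positive cosmological constant, \emph{Class. Quantum Grav.} 20 (2003).

\bibitem{Wald} R. M. Wald, Asymptotic behavior of homogeneous cosmological models in the presence of a positive cosmological constant, \emph{Phys. Rev. D} 28 (1983).

\end{thebibliography}

\end{document}
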